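\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Totally geodesic defects: a short proof]{A Short Proof of Uniqueness and
Stability for Totally Geodesic Defects in Hyperbolic Space}
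\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liu and Tao proved that a defect in $\HH^n$ bounded by finitely many
totally geodesic faces is determined by one far-field pattern in the Dirichlet
case, and by $n+1$ patterns in the Neumann case, with double-logarithmic
stability. We give a short self-contained proof of these theorems.

The total field is compared with its reflection in a mirror that need not pass
through the point under consideration. When the reflected defect obstructs the
comparison, one of its faces becomes the new mirror. Uniqueness then follows
from the connectedness of the exterior, and stability from one round trip along
a chain of balls. Uniform bounds for the direct problem come from conservation
of flux, without Mosco convergence or compactness of the class of defects. The
proof also improves the stability modulus to a single logarithm.
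\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Inverse scattering on asymptotically hyperbolic manifolds usually starts from a
whole operator at conformal infinity, such as the scattering matrix \cite{JS}.
Chen, Liu and Tao \cite{CLT} asked what can be recovered from finitely many
incoming waves at one frequency. They proved uniqueness and stability for
defects bounded by totally geodesic faces. Our aim is to prove their four main
theorems by a shorter argument.

These theorems are the hyperbolic counterparts of results on polyhedral
scatterers in $\mathbb R^n$. There, uniqueness was obtained from the reflection
principle by Cheng--Yamamoto \cite{CY}, Alessandrini--Rondi \cite{AR} and
Liu--Zou \cite{LZ}. The shortest version we know is due to Rondi \cite{R23}. He
considers the \emph{flat points}, where the field satisfies the boundary
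condition on a piece of hyperplane, and takes the last one on a path to infinity.
Stability was proved by Rondi \cite{R08} and Liu--Petrini--Rondi--Xiao
\cite{LPRX}. The uniform bounds needed in the Neumann case rest on Mosco
convergence \cite{MR,FR}. The proofs in \cite{CLT} follow the same scheme. A
recent extension to impedance polyhedra, again with a double-logarithmic
modulus, is given in \cite{DLT}.

\subsection{The inverse problem at conformal infinity}

Let $\HH^n$, $n\ge2$, be the Poincar\'e ball with hyperbolic distance $\rho$.
We write $\rho(x)=\rho(x,0)$, $B(x,r)$ for open balls, and $B_r=B(0,r)$. A
\emph{hyperplane} is a totally geodesic hypersurface $V$. Its ideal boundary
$\partial_\infty V$ is a round $(n-2)$-sphere in $\mathbb S^{n-1}$. A \emph{disc}
is an open ball of a hyperplane, and a \emph{face} is the closure of a nonempty
bounded open subset of a hyperplane. A \emph{defect} is a nonempty compact set
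$\cP$ such that $G=\HH^n\setminus\cP$ is connected and $\partial\cP$ is a finite
union of faces. Thus $\cP$ may have both solid and screen-like parts.

Fix $\lambda_0>0$ and put $\Lambda_0=\frac{(n-1)^2}4+\lambda_0^2$ and
$\cL=-\Delta_\HH-\Lambda_0$. A \emph{solution} is a $\mathbb C^m$-valued function
$w$ with $\cL w=0$. Solutions are real analytic. A \emph{field} of $\cP$ is a
solution $v$ in $G$ that is $H^1$ on bounded parts of $G$ and satisfies the
Dirichlet ($\mathsf D$) or Neumann ($\mathsf N$) condition in the usual weak sense.
That is, with $X=H^1_0(G)$ in case $\mathsf D$ and $X=H^1(G)$ in case $\mathsf N$,
we have $\chi v\in X$ for all $\chi\in C_c^\infty(\HH^n)$, and
\begin{equation}\label{eq:weak}
 \int_G\langle\nabla v,\nabla\psi\rangle-\Lambda_0v\psi=0
 \qquad\text{for all }\psi\in X\text{ with bounded support.}
\end{equation}
The type, $\mathsf D$ or $\mathsf N$, is fixed throughout.

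As in \cite[Section 1.2]{CLT}, a solution $w$ defined near infinity is
\emph{outgoing}, with \emph{far-field pattern} $w_\infty$, if
\begin{equation}\label{eq:out}
\begin{gathered}
 w=\bigl(\cosh\tfrac\rho2\bigr)^{2\ii\lambda_0-(n-1)}\bigl(w_\infty(\hat x)+o(1)\bigr),\\
 \partial_\rho w-\bigl(\ii\lambda_0-\tfrac{n-1}2\bigr)\tanh\tfrac\rho2\;w
 =o\bigl(e^{-(n-1)\rho/2}\bigr)
\end{gathered}
\end{equation}
as $\rho\to\infty$, uniformly in $\hat x=x/|x|$. A label $\xi\in\mathbb S^{n-1}$
defines the Helgason mode
\[
 u^i_\xi=P_\xi^{\frac{n-1}2+\ii\lambda_0},\qquad P_\xi(x)=\frac{1-|x|^2}{|x-\xi|^2}.
\]
Given $\Xi=(\xi_1,\dots,\xi_m)$, put $u^i=(u^i_{\xi_1},\dots,u^i_{\xi_m})$. The
\emph{total field} of $\cP$ is the field $u=u^i+u^s$ with $u^s$ outgoing, and
$u_\infty$ denotes the far-field pattern of $u^s$. Primes refer to a second
defect $\cP'$. We always assume:
\begin{itemize}
\item[(H)] in case $\mathsf D$, $m=1$; in case $\mathsf N$, no hyperplane $V$
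satisfies $\{\xi_1,\dots,\xi_m\}\subset\partial_\infty V$.
\end{itemize}
In case $\mathsf N$, condition (H) holds for $n+1$ affinely independent labels,
and for every family that is admissible in the sense of \cite[Definition 1.1]{CLT}.

\subsection{Main results}

\subsubsection{Unique determination}
The first statement contains Theorems 1.1 and 1.2 of \cite{CLT}.

\begin{theorem}\label{thm:unique}
If two defects satisfy $u_\infty=u'_\infty$, then $\cP=\cP'$.
\end{theorem}

\begin{remark}
As observed in \cite{CLT}, the number $n+1$ cannot be lowered in case $\mathsf N$.
Any $n$ labels lie in some $\partial_\infty V$. The corresponding modes are even
across $V$ (see the proof of Lemma~\ref{lem:mode}), so closed discs in $V$ do not
scatter them.
\end{remark}

\subsubsection{Stable determination}
Admissible defects are described in Definition~\ref{def:adm}. They lie in
$\overline B_R$, and their a priori data include a face size $h$ and a
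connectedness modulus $\delta$. Put
\begin{gather*}
 \eps=\max_j\|u_{\infty,j}-u'_{\infty,j}\|_{L^2(\mathbb S^{n-1})},\qquad
 \delta^{-1}(s)=\sup\{t\in[0,2R]:\delta(t)\le s\},\\
 d=\max\Bigl\{\max_{x\in\partial\cP}\rho(x,\cP'),\ \max_{x\in\partial\cP'}\rho(x,\cP)\Bigr\},
\end{gather*}
where $\delta(0)=0$. The number $d$ is the modified boundary distance of
\cite{CLT}. We write $d_{\mathcal H}$ for the hyperbolic Hausdorff distance
between $\cP$ and $\cP'$.

\begin{theorem}\label{thm:stable}
There are $C,\alpha>0$, depending only on $n$, $\lambda_0$, $\Xi$ and the a priori
data (including $h$), such that any two admissible defects with $0<\eps<1$ satisfy
\[
 d\le C\bigl(\log(1/\eps)\bigr)^{-\alpha}
 \qquad\text{and}\qquad d_{\mathcal H}\le\delta^{-1}(d).
\]
\end{theorem}

Since $C(\log(1/\eps))^{-\alpha}=o(1/\log\log(1/\eps))$ as $\eps\to0$, the
dependence on $h$ can be moved into a threshold for $\eps$.

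\begin{corollary}\label{cor:loglog}
There is $\eps(h)>0$, depending on the same quantities, such that for
$0<\eps<\eps(h)$,
\[
 d\le\bigl(\log\log(1/\eps)\bigr)^{-1},\qquad
 d_{\mathcal H}\le\delta^{-1}\Bigl(\bigl(\log\log(1/\eps)\bigr)^{-1}\Bigr).
\]
\end{corollary}

This gives Theorems 1.3 and 1.4 of \cite{CLT}, with both of their $h$-independent
constants equal to $1$. In case $\mathsf D$ the threshold does not depend on the
label, by rotation invariance. If $\delta(t)\ge ct$, then $d_{\mathcal H}\le d/c$,
which gives Corollary 1.5 of \cite{CLT}. Theorem~\ref{thm:stable} shows that the
double logarithm is not optimal for these classes. We do not claim that the single
logarithm is.

\subsection{Discussion and main contributions}

The proof is shortened in three ways.

\begin{itemize}
\item \emph{One local step.} We compare $u$ with a second field, which is either
$u'$ or a mirror image of $u$. The mirror may be anywhere. When the defect of the
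second field comes close, we take one of its faces as the new mirror. For
uniqueness, this replaces the flat points of \cite{AR,LZ,R23} by a set that is
both open and closed. For stability, it replaces the nested iteration of
\cite{CLT}, which takes $O(\log^2(1/d))$ steps, by a single induction with
$O(\log(1/d))$ steps.

\item \emph{Only interior unique continuation.} The second field reflects exactly
across its own face. Hence we need no boundary regularity and no stability theorem
for the Cauchy problem, two of the ingredients that \cite{R23} lists as common to
the stability proofs for general polyhedral scatterers. The passage from far field
to near field uses two differential inequalities in place of Legendre and
Gegenbauer asymptotics.

\item \emph{Direct uniform bounds.} If $u$ has large size $M$, conservation of
flux makes its far field $O(M^{1/2})$. Propagation of smallness then bounds $M$.
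This removes compactness of the admissible classes, Mosco convergence, and
continuity of the direct problem from the argument.
\end{itemize}

Several ideas are borrowed. Moving a reflection hyperplane towards infinity is the
method of \cite{AR,LZ}, and Section~\ref{sec:unique} is a variant of the argument
in \cite{R23}. The distance $d$ and the use of chains of balls in cones come from
\cite{R08,LPRX}. Uniform Sobolev inequalities control the field near the boundary
in \cite{MR,FR}, and the splitting into a boundary layer and an interior region is
as in \cite{ARRV}. Estimating a near field from its far field by spherical
harmonics is classical; see \cite{RS}. The weighted length in
Section~\ref{sec:stable} is a truncated quasihyperbolic length \cite{GP}.

No lemma of \cite{CLT} is used. Apart from textbook facts, the only result we
quote is the three-spheres inequality \eqref{eq:three}.

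\medskip
Sections~\ref{sec:prelim} and~\ref{sec:refl} contain the analytic and geometric
tools, and Section~\ref{sec:unique} proves Theorem~\ref{thm:unique}.
Section~\ref{sec:bounds} gives the uniform bounds, Section~\ref{sec:quant} makes
the local step quantitative, and Section~\ref{sec:stable} proves
Theorem~\ref{thm:stable}.

\section{Analytic preliminaries}\label{sec:prelim}

We write $\|w\|_E$ for the $L^2$ norm on $E$ with respect to hyperbolic volume, or
hyperbolic area if $E$ is a sphere. The norm $\|w_\infty\|$ is that of
$L^2(\mathbb S^{n-1})$, and $E_s$ is the open $s$-neighbourhood of $E$. Constants
$C,c>0$ and $\theta\in(0,1)$ may change from line to line.

\subsection{Propagation of smallness}

If $0<r_1<r_2<r_3\le1$ and $w$ is a solution in $B(x,r_3)$, then
\begin{equation}\label{eq:three}
 \|w\|_{B(x,r_2)}\le C\|w\|_{B(x,r_1)}^{\theta}\|w\|_{B(x,r_3)}^{1-\theta},
\end{equation}
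where $C$ and $\theta$ depend only on $n,m,\lambda_0$ and the ratios of the radii.
This is the three-spheres inequality \cite[Theorem 1.10]{ARRV}, applied in normal
coordinates at $x$ to the real and imaginary parts of each component. We use it
in the following standard form.

\begin{lemma}\label{lem:prop}
Let $0<s\le1$, and let $E$ be connected with diameter at most $As$. The following
hold with constants depending only on $A,n,m,\lambda_0$.
\begin{enumerate}
\item[(a)] Any two points of $E$ are joined in $E_{s/2}$ by a polygonal curve with
vertices in $E$ and length at most $Cs$.
\item[(b)] If $w$ is a solution in $E_s$ and $x\in E$, then
$\|w\|_{E_{s/2}}\le C\|w\|_{B(x,s)}^\theta\|w\|_{E_s}^{1-\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal $s/8$-separated set $Y\subset E$ containing $x$. By volume
comparison it has at most $C$ points. Join $y,y'\in Y$ when $\rho(y,y')<s/4$. The
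balls $B(y,s/8)$ cover $E$, so this graph is connected. This gives (a).

For (b), normalize $\|w\|_{E_s}=1$. If $y$ and $y'$ are joined, \eqref{eq:three}
gives
\[
 \|w\|_{B(y',s/2)}\le\|w\|_{B(y,3s/4)}\le C\|w\|_{B(y,s/2)}^\theta .
\]
Iterate from $x$, and note that the balls $B(y,3s/4)$ cover $E_{s/2}$.
\end{proof}

\subsection{A quantitative Rellich estimate}

\begin{lemma}\label{lem:rellich}
Given $R>0$, there are $R_1\ge R+2$ and $C$, depending only on $n,\lambda_0,R$,
such that every outgoing solution $w$ in $\{\rho>R\}$ satisfies
\begin{align}
 \im\int_{\partial B_t}\bar w\cdot\partial_\rho w&=2^{n-1}\lambda_0\|w_\infty\|^2
 &&(t>R),\label{eq:flux}\\
 \|w\|_{\partial B_t}^2&\le C\|w_\infty\|\bigl(\|w_\infty\|+\|w\|_{\{R<\rho<R+1\}}\bigr)
 &&(t\ge R_1).\label{eq:rellich}
\end{align}
\end{lemma}

\begin{proof}
Expand each component of $(\sinh t)^{(n-1)/2}w|_{\partial B_t}$ in orthonormal
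spherical harmonics. Let $f(t)$ be a coefficient of degree $\ell$, and put
$k=\ell+1$. Sums below run over all coefficients. Then
$\sum|f(t)|^2=\|w\|^2_{\partial B_t}$ and
\[
 f''=(q-\lambda_0^2)f,\qquad
 q(t)=\frac{\ell(\ell+n-2)+(n-1)(n-3)/4}{\sinh^2t}.
\]
By \eqref{eq:out}, $f=ae^{\ii\lambda_0t}+o(1)$ and $f'=\ii\lambda_0f+o(1)$, where
$\sum|a|^2=2^{n-1}\|w_\infty\|^2$. The Wronskian is constant, so
$\im(\bar ff')=\lambda_0|a|^2$. Summing gives \eqref{eq:flux}.

\emph{Growth from infinity.} Put
$\mathcal E=|f'|^2+(\lambda_0^2+k^2e^{-2t})|f|^2$. For $t\ge1$ we have
$|q|\le Ck^2e^{-2t}$, and hence
\[
 |\mathcal E'|
 =\bigl|2(q+k^2e^{-2t})\operatorname{Re}(\bar ff')-2k^2e^{-2t}|f|^2\bigr|
 \le C_1ke^{-t}\mathcal E .
\]
Here we used $2ke^{-t}|f||f'|\le\mathcal E$ and
$2\lambda_0ke^{-t}|f|^2\le\mathcal E$. Since
$\mathcal E(\infty)=2\lambda_0^2|a|^2$, Gronwall's inequality gives
\begin{equation}\label{eq:growth}
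 |f(t)|^2\le2|a|^2\exp(C_1ke^{-t})\qquad(t\ge1).
\end{equation}

\emph{Decay of high modes.} There are $b>0$ and $k_0$ such that, for $k\ge k_0$,
we have $q-\lambda_0^2\ge\kappa^2$ on $(R,R+1)$ with $\kappa=8bk\ge1$. On this
interval $g=|f|^2$ satisfies
\[
 g''\ge2|f'|^2+2\kappa^2g\ge\kappa^2g+2\kappa|f||f'|
 \ge\kappa^2g+2\kappa\lambda_0|a|^2 .
\]
The even function $g(R+\frac12+t)+g(R+\frac12-t)$ is nonnegative at $t=0$. By
comparison, it is therefore at least $4\lambda_0|a|^2(\cosh\kappa t-1)/\kappa$.
Integrating over $0<t<\frac12$ gives
$\int_R^{R+1}|f|^2\ge c|a|^2e^{\kappa/4}=c|a|^2e^{2bk}$. Adding the modes with
$k<k_0$, we obtain
\begin{equation}\label{eq:decay}
 \sum|a|^2e^{2bk}\le C\bigl(\|w_\infty\|^2+\|w\|^2_{\{R<\rho<R+1\}}\bigr).
\end{equation}

Choose $R_1\ge R+2$ with $C_1e^{-R_1}\le b$. For $t\ge R_1$, \eqref{eq:growth}
gives $\|w\|_{\partial B_t}^2\le2\sum|a|^2e^{bk}$. The Cauchy--Schwarz inequality
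and \eqref{eq:decay} now give \eqref{eq:rellich}.
\end{proof}

\section{Hyperbolic reflections and visible faces}\label{sec:refl}

Let $\sigma$ be the reflection in a hyperplane, which we call its \emph{mirror}.
Put
\[
 w^\sigma=-w\circ\sigma\quad\text{in case }\mathsf D,\qquad
 w^\sigma=w\circ\sigma\quad\text{in case }\mathsf N.
\]
If $v$ is a field of a defect $\cQ$, then $v^\sigma$ is a field of $\sigma\cQ$.
The next lemma is the only place where (H) is needed.

\begin{lemma}\label{lem:mode}
For every reflection $\sigma$, the norm $\|u^i-(u^i)^\sigma\|_{B(x,1)}$ tends to
infinity as $x$ tends to infinity along a suitable geodesic ray.
\end{lemma}

\begin{proof}
Let $V$ be the mirror. Take $\xi=\xi_1$ in case $\mathsf D$, and a label
$\xi\notin\partial_\infty V$ in case $\mathsf N$. In the upper half-space model
with $\xi=\infty$, the function $P_\xi$ is a constant multiple of the height.
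Hence $|u^i_\xi|\to\infty$ uniformly on unit balls that move up a vertical line.

If $\xi\notin\partial_\infty V$, then $\sigma$ is an inversion. The heights of the
reflected balls tend to zero, so $u^i_\xi\circ\sigma\to0$ on our balls. If
$\xi\in\partial_\infty V$, then $V$ is vertical and $u^i_\xi\circ\sigma=u^i_\xi$.
This happens only in case $\mathsf D$, where $u^i-(u^i)^\sigma=2u^i$.
\end{proof}

Let $D$ be a disc in a hyperplane $V$, and let $p\notin V$. The cone
\[
 K(D)=\bigcup_{y\in D}(p,y)
\]
is the union of the open geodesic segments from $p$ to $D$. It is open, convex and
disjoint from $V$. If $\tau$ is the reflection in $V$, the double cone
$W(D)=K(D)\cup D\cup\tau K(D)$ is open and connected. The following is the Schwarz
reflection principle.

\begin{lemma}\label{lem:schwarz}
Let $v$ be a field of $\cQ$. Suppose that $D\subset\partial\cQ$ and that $K=K(D)$
misses $\cQ$. Then $v|_K$ extends to a solution $\tilde v$ in $W(D)$ with
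$\tilde v=\tilde v^\tau$.
\end{lemma}

\begin{proof}
Set $\tilde v=v^\tau$ on $\tau K$. Given $\varphi\in C_c^\infty(W(D))$, put
$\psi=\varphi+\varphi^\tau$. On $D$ we have $\psi=v=0$ in case $\mathsf D$, and
$\partial_\nu\psi=0$ in case $\mathsf N$. Hence
\[
 \int_{W(D)}\tilde v\,\cL\varphi=\int_Kv\,\cL\psi
 =\int_K\langle\nabla v,\nabla\psi\rangle-\Lambda_0v\psi .
\]
This vanishes, because $\psi\mathbf 1_K$ is a test function in \eqref{eq:weak}.
\end{proof}

Such a cone can always be found.

\begin{lemma}\label{lem:visible}
Let the ball $B$ meet the defect $\cQ$. Let $p\in B\setminus\cQ$ lie on none of
the hyperplanes containing its faces. Then there is a disc
$D\subset B\cap\partial\cQ$ such that $K(D)$ misses $\cQ$.
\end{lemma}

\begin{proof}
An open set that meets a face contains a disc of that face. Start with any such
disc $D_1\subset B$. If $K(D_j)$ meets $\partial\cQ$, choose a disc
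$D_{j+1}\subset K(D_j)$ in a face. The cones are nested and each misses the
hyperplane of its base, so no hyperplane is used twice. The process therefore
stops. The last cone is connected, misses $\partial\cQ$ and contains points near
$p$, so it misses $\cQ$.
\end{proof}

\section{Unique determination}\label{sec:unique}

We begin with the local step.

\begin{lemma}\label{lem:switch}
Let $u$ be a solution in a ball $B$, and let $v$ be a field of a defect $\cQ$ that
meets $B$. Suppose that $u=v$ near some point of $B\setminus\cQ$. Then there are
$z\in B$ and a reflection $\tau$ fixing $z$ such that $u=u^\tau$ near $z$.
\end{lemma}

\begin{proof}
Choose $p$ as in Lemma~\ref{lem:visible} with $u=v$ near $p$, and let $z$ be the
centre of the resulting disc $D$. By analyticity, $u=v$ on $K(D)$. Hence, near
$z$, the function $u$ agrees with the extension $\tilde v=\tilde v^\tau$ of
Lemma~\ref{lem:schwarz}.
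\end{proof}

Now let $u$ be the total field of $\cP$. Call $x\in G$ a \emph{symmetry point} if
there is a reflection $\sigma$ such that $\sigma x\in G$ and $u=u^\sigma$ near
$x$. The mirror need not pass through $x$.

\begin{proposition}\label{prop:nosym}
There are no symmetry points.
\end{proposition}

\begin{proof}
The set $S$ of symmetry points is open. We show that it is closed in $G$. Let
$x\in G\cap\overline S$ and $B(x,3r)\subset G$. Then $u=u^\sigma$ near some point
of $B(x,r)\setminus\sigma\cP$, for some $\sigma$. If $\sigma\cP$ misses $B(x,r)$,
then $u=u^\sigma$ in $B(x,r)$, so $x\in S$. Otherwise Lemma~\ref{lem:switch} gives
$z\in B(x,r)$ and $\tau$ fixing $z$ with $u=u^\tau$ near $z$. The ball
$B(z,2r)\subset G$ is $\tau$-invariant and contains $x$, so again $x\in S$.

Suppose that $S\neq\emptyset$. Then $S=G$. Choose $R$ with $\cP\subset B_R$, a
point $x$ with $\rho(x)>3R$, and $\sigma$ with $u=u^\sigma$ near $x$. The set
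\[
 O=\HH^n\setminus(B_R\cup\sigma B_R)\subset G\cap\sigma G
\]
is the complement of two balls, so it is connected. If $x\notin O$, follow a path
from $x$ to infinity in $\sigma G$ until it first leaves $\sigma B_R$. This part
of the path stays within $2R$ of $x$, so it avoids $B_R$ and ends in $O$. Thus $x$
and $O$ lie in the same component of $G\cap\sigma G$, and $u=u^\sigma$ on $O$.
Consequently $u^i-(u^i)^\sigma=(u^s)^\sigma-u^s$ is bounded near infinity. This
contradicts Lemma~\ref{lem:mode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $U$ be the set of points of $G\cap G'$ near which $u=u'$. It is nonempty by
\eqref{eq:rellich}. Let $B\subset G$ be a ball that meets $U$. By
Lemma~\ref{lem:switch} and Proposition~\ref{prop:nosym}, $\cP'$ misses $B$. Hence
$B\subset U$ by analyticity. Since $G$ is connected, $G=U\subset G'$. Exchanging
the defects gives $G=G'$.
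\end{proof}

\section{Quantitative preliminaries}\label{sec:bounds}

\subsection{Admissible defects}

We list only the hypotheses that we use. Each is part of Definitions 5.1 and 5.2
of \cite{CLT}, so our classes contain the classes $\mathcal A^h_\HH$ and
$\mathcal B^h_\HH$ defined there.

\begin{definition}\label{def:adm}
The a priori data are positive numbers $R,N_0,L,h,c_0,r_0,r_{\rm cone}$, an angle
$\theta_{\rm cone}\in(0,\pi/2)$, and a nondecreasing function
$\delta:(0,\infty)\to(0,\infty)$. A defect $\cP\subset\overline B_R$ is
\emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] It has at most $N_0$ faces, and distinct faces meet only in their
relative boundaries. Each face is the closure of a Lipschitz domain in its
hyperplane, with constant $L$ and scale at least $h$. For $n=2$, each face is a
segment of length at least $c_0h$.
\item[(A2)] Every point of $\partial\cP$ is the vertex of an open geodesic cone in
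$G$ with radius $r_{\rm cone}$ and aperture $\theta_{\rm cone}$.
\item[(A3)] If $0<s<\delta(t)$, any two points at distance at least $t$ from $\cP$
are joined by a curve whose $s$-neighbourhood lies in $G$.
\item[(A4)] (Case $\mathsf N$ only.) Let $x\in\partial\cP$, and let $U$ be a
component of $G\cap B(x,r_0)$ with $x\in\partial U$. Then there is a homeomorphism
$T$ from $Q^+=(-1,1)^{n-1}\times(0,1)$ onto an open set $U'$ with
$U\cap B(x,r_0/2)\subset U'\subset G$. Both $T$ and $T^{-1}$ are locally Lipschitz
with constant $L$.
\end{enumerate}
\end{definition}

From now on $\cP$ and $\cP'$ are admissible. Constants depend only on $n$,
$\lambda_0$, $\Xi$ and the a priori data, and $R_1$ is the radius from
Lemma~\ref{lem:rellich}.

\subsection{Uniform bounds for the direct problem}

Put $\cN_t=\{x\in G:\rho(x,\cP)<t\}$ and $t_0=\min\{1,r_0/4\}$.

\begin{lemma}\label{lem:layer}
For $w\in X$ and $0<t\le t_0$, we have
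$\|w\|_{\cN_t}\le Ct^{1/(2n)}\|w\|_{H^1(G)}$.
\end{lemma}

\begin{proof}
The set $\cN_t$ lies in $B_{R+1}$ and within distance $t$ of the union of at most
$N_0$ hyperplanes. So its volume is at most $Ct$. By H\"older's inequality it
suffices to prove
\[
 \|w\|_{L^{2n/(n-1)}(\cN_{t_0})}\le C\|w\|_{H^1(G)} .
\]
In case $\mathsf D$, extend $w$ by zero and use the Sobolev inequality in
$B_{R+1}$. In case $\mathsf N$, the Sobolev inequality holds uniformly on the sets
$U'$ of (A4). It remains to cover $\cN_{t_0}$ by a bounded number of them.

Use the inner distance of $G$, defined by lengths of paths in $G$, and choose a
maximal $r_0/4$-separated set $\{y_j\}\subset\cN_{t_0}$. Let $x_j$ be a point of
$\cP$ nearest to $y_j$. Apply (A4) to the component $U_j$ that contains the
segment $[y_j,x_j)$. The inner ball of radius $r_0/4$ about $y_j$ lies in
$U_j\cap B(x_j,r_0/2)\subset U_j'$, so the sets $U'_j$ cover $\cN_{t_0}$. The
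inner balls of radius $r_0/8$ are disjoint and lie in $B_{R+r_0}$. Each contains
$T_j(\{y\in Q^+:|y-T_j^{-1}y_j|<c\})$, and so has volume bounded below. Hence
there are at most $C$ of them.
\end{proof}

\begin{proposition}\label{prop:bound}
We have $\|u\|_{G\cap B_t}\le C(t)$ for every $t$. Moreover, there is $C_0$ such
that $\|u^s\|_B\le C_0$ for every unit ball $B$ disjoint from $B_{R_1}$.
\end{proposition}

\begin{proof}
Put $M=1+\|u\|_{G\cap B_{R_1+2}}$. We estimate $u$ in three regions.

\emph{Step 1. The outer shell.} Testing \eqref{eq:weak} with radial cutoffs of
$\bar u$ gives $\im\int_{\partial B_{R+1}}\bar u\cdot\partial_\rho u=0$. So when we
insert $w=u^s=u-u^i$ in \eqref{eq:flux}, the term quadratic in $u$ disappears.
Interior estimates give $\|u\|_{C^1(\partial B_{R+1})}\le CM$. Hence
$\|u_\infty\|^2\le CM$, and \eqref{eq:rellich} gives
\begin{equation}\label{eq:shell}
 \|u^s\|_{\partial B_t}\le CM^{3/4}\qquad(t\ge R_1).
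\end{equation}
In particular, $\|u\|_{B_{R_1+2}\setminus B_{R_1}}\le CM^{3/4}$.

\emph{Step 2. The boundary layer.} Let $\chi\in C_c^\infty(B_{R+2})$ equal $1$ on
$B_{R+1}$. Testing \eqref{eq:weak} with $\chi^2\bar u$ gives
$\|\chi u\|_{H^1(G)}\le CM$. By Lemma~\ref{lem:layer} we can fix $t_1>0$, depending
only on the data, such that $\|u\|_{\cN_{t_1}}\le M/2$.

\emph{Step 3. The rest.} Put $s=\frac12\min\{1,\delta(t_1)\}$. By (A3), every point
of $(G\cap B_{R_1})\setminus\cN_{t_1}$ is joined to $\partial B_{R_1+1}$ by a curve
in $\overline B_{R_1+1}$ whose $s$-neighbourhood lies in $G$. Let $E$ be the union
of this sphere and all these curves. Lemma~\ref{lem:prop}(b), with $x$ on the
sphere, and Step~1 give
$\|u\|_{E_{s/2}}\le C(M^{3/4})^\theta M^{1-\theta}=CM^{1-\theta/4}$.

Adding the three estimates gives $M\le M/2+CM^{1-\theta/4}$, so $M\le C$. Both
assertions now follow from \eqref{eq:shell}.
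\end{proof}

\section{Quantitative hyperbolic reflection}\label{sec:quant}

\subsection{The local step}

By (A1), each point of a face is the vertex of a cone of fixed size within that
face. So we can fix $r_*\in(0,\frac1{12}]$ with the following property.
\begin{itemize}
\item[(F)] If $y$ belongs to a face $\cF$ and $0<t\le r_*$, then the component of
$\cF\cap B(y,t)$ containing $y$ contains a disc of radius $ct$.
\end{itemize}
In this subsection $\cQ$ is an isometric image of an admissible defect,
$0<r\le r_*$, and
\begin{equation}\label{eq:near}
 \cQ\cap B(x,r)=\emptyset,\qquad\cQ\cap B(x,3r)\ne\emptyset .
\end{equation}
We first keep track of sizes in Lemma~\ref{lem:visible}.

\begin{lemma}\label{lem:qvisible}
There are points $p,q\in B(x,r)$ and a disc $D\subset B(x,4r)\cap\partial\cQ$, with
centre $z$, such that the cone $K(D)$ with apex $p$ misses $\cQ$ and, with $s=cr$,
\[
 B(q,s)\subset K(D)\cap B(x,r),\qquad [q,z]_s\subset W(D).
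\]
\end{lemma}

\begin{proof}
Every ball contains a ball of half the radius that misses a given hyperplane. So,
with $\kappa=2^{-N_0}$, some ball $B(p,\kappa r)\subset B(x,r)$ misses the
hyperplanes of all the faces.

Let $D\subset B(x,4r)$ be a disc of radius $t$ in a face, and let $V$ be its
hyperplane. Write $\frac12D$ for the concentric disc of radius $t/2$, and
$\widehat K(D)$ for the union of the open rays from $p$ through $D$. Then
\begin{equation}\label{eq:shadow}
 B(y,ct)\subset\widehat K(D)\qquad\text{if }y\in\overline{K(\tfrac12D)}
 \text{ and }\rho(p,y)\ge\kappa r/2 .
\end{equation}
To see this, use the Klein model centred at $p$. Geodesics are straight, and the
metric on $B(p,1)$ is comparable to the Euclidean one. We have $V=\{a\cdot y=1\}$
with $|a|\le C/r$, and the central projection onto $V$ is
$y\mapsto y/(a\cdot y)$. The points $y$ in \eqref{eq:shadow} satisfy $|y|\le Cr$
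and $a\cdot y\ge c$. So the projection is $C$-Lipschitz on $B(y,cr)$, which proves
\eqref{eq:shadow}.

By \eqref{eq:near} and (F), some face contains a disc $D\subset B(x,4r)$ of radius
$t=cr$. If $K(\frac12D)$ misses $\partial\cQ$, we stop and keep $\frac12D$.
Otherwise it contains a point $y$ of another face $\cF$, and
$\rho(p,y)\ge\kappa r$. By (A1), $\cF$ misses $D=\widehat K(D)\cap V$. So, by
\eqref{eq:shadow}, the component of $\cF\cap B(y,ct)$ containing $y$ lies in
$K(D)$. By (F), it contains a disc of radius $c't$, and we repeat the step with
this disc. As in Lemma~\ref{lem:visible}, we stop after at most $N_0$ steps. The
final disc $D$ has radius at least $cr$, and $K(D)$ misses $\cQ$.

Let $z$ be its centre, $V$ its hyperplane and $\tau$ the reflection in $V$. Let
$q\in[p,z]$ be at distance $\kappa r/2$ from $p$. By \eqref{eq:shadow} there is
$s=cr\le\kappa r/2$ such that $B(y,s)\subset\widehat K(D)$ for all $y\in[q,z]$.
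Since $B(q,s)\subset B(p,\kappa r)$, the first inclusion follows. For the second,
let $y\in[q,z]$ and $y'\in B(y,s)$. If $y'$ lies on $V$ or on the same side as
$p$, then $y'\in K(D)\cup D$. Otherwise $\rho(\tau y',y)\le\rho(y',y)<s$, so
$\tau y'\in K(D)$.
\end{proof}

The next lemma is the quantitative form of Lemma~\ref{lem:switch}.

\begin{lemma}\label{lem:qswitch}
Assume \eqref{eq:near}. Let $u$ be a solution in $B(x,12r)$ and $v$ a field of
$\cQ$, with $\|u\|_{B(x,12r)}\le M$ and $\|v\|_{B(x,4r)\setminus\cQ}\le M$. Then
there is a reflection $\tau$ whose mirror meets $B(x,4r)$ such that
$\tau B(x,2r)\subset B(x,12r)$ and
\[
 \|u-u^\tau\|_{B(x,2r)}\le CM^{1-\theta}\|u-v\|_{B(x,r)}^\theta .
\]
\end{lemma}

\begin{proof}
Normalize $M=1$ and put $\eta=\|u-v\|_{B(x,r)}$. Take $D,z,q,s$ from
Lemma~\ref{lem:qvisible}, and $\tau,\tilde v$ from Lemma~\ref{lem:schwarz}. The
ball $B(z,8r)$ is $\tau$-invariant, contains $W(D)$, and lies in $B(x,12r)$.

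The solution $w=u-\tilde v$ satisfies $\|w\|_{W(D)}\le3$ and
$\|w\|_{B(q,s)}\le\eta$. Lemma~\ref{lem:prop}(b) with $E=[q,z]$ gives
$\|w\|_{B(z,s/2)}\le C\eta^\theta$. Since $\tilde v=\tilde v^\tau$, we have
$u-u^\tau=w-w^\tau$ on $B(z,s/2)$. So $\|u-u^\tau\|_{B(z,s/2)}\le C\eta^\theta$.
Now apply \eqref{eq:three} to $u-u^\tau$, with centre $z$ and radii $s/2$, $6r$,
$8r$, and use $B(x,2r)\subset B(z,6r)$.
\end{proof}

\subsection{A lower bound far from the defect}

Put $R_2=3R_1$, so that $R_2\ge3R+6$. Let $\Sigma$ be the compact set of
reflections whose mirror meets $\overline B_{R_2+1}$. Every $\sigma\in\Sigma$ moves
the origin by at most $2R_2+2$. Hence, by Proposition~\ref{prop:bound},
\begin{equation}\label{eq:mirrorbound}
 \|u^\sigma\|_{\sigma G\cap B_t}\le C(t)\qquad(\sigma\in\Sigma).
\end{equation}
We now quantify the second half of Proposition~\ref{prop:nosym}.

\begin{lemma}\label{lem:lower}
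If $\sigma\in\Sigma$, $x_0\in\partial B_{R_2}$ and $B(x_0,r_*)\subset\sigma G$,
then $\|u-u^\sigma\|_{B(x_0,r_*)}\ge c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mode}, for each $\sigma\in\Sigma$ there is a closed unit ball $B$
such that $B\cup\sigma B$ misses $\overline B_{R_1}$ and
$\|u^i-(u^i)^\sigma\|_B>2C_0+1$. These conditions are open in $\sigma$ and do not
involve the defect. So finitely many balls suffice, and they all lie in $B_{R_3}$
for some fixed $R_3>3R_2+3$. By Proposition~\ref{prop:bound},
$\|u-u^\sigma\|_B\ge1$.

The set $O=B_{R_3}\setminus(B_{R+1}\cup\sigma B_{R+1})$ is connected and contains
$B$. Put $s=\frac12\min\{r_*,\delta(r_*)\}$. If $x_0\in O$, let $E=O$. Otherwise
$x_0\in\sigma B_{R+1}$. Then (A3) gives a curve in $\sigma\overline B_{R+1}$ from
$x_0$ to the boundary of that ball, whose $s$-neighbourhood lies in $\sigma G$.
This curve stays within $2R+2$ of $x_0$, so it avoids $B_{R+1}$ and ends in $O$.
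Let $E$ be its union with $O$.

In both cases $E$ is connected, $x_0\in E\subset B_{R_3}$, and
$E_s\subset G\cap\sigma G$. Lemma~\ref{lem:prop}(b), Proposition~\ref{prop:bound}
and \eqref{eq:mirrorbound} give
\[
 1\le\|u-u^\sigma\|_B\le C\|u-u^\sigma\|_{B(x_0,s)}^\theta .\qedhere
\]
\end{proof}

\section{Stable determination}\label{sec:stable}

For a rectifiable curve $\gamma$ in $G$, put
\[
 \len_\cP(\gamma)=\int_\gamma\frac{ds}{\min\{1,\rho(\cdot,\cP)\}} .
\]
We show that a curve of small weighted length from $\partial B_{R_2}$ to $\cP'$
forces $\eps$ to be large. We then construct such a curve.

\subsection{The round trip}

\begin{proposition}\label{prop:trip}
Let $0<\eps<1$, and let $\gamma\subset G\cap\overline B_{R_2}$ join a point
$x_0\in\partial B_{R_2}$ to a point of $\cP'$. Then
\[
 \log(1/\eps)\le\exp\bigl(C(1+\len_\cP(\gamma))\bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The chain.} Put $r(x)=r_*\min\{1,\rho(x,\cP)\}$. Then
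$B(x,12r(x))\subset G\cap B_{R_2+1}$ for $x\in\gamma$. Travel along $\gamma$ to its
end and back, marking points $x_0,x_1,\dots,x_N=x_0$. From $x_k$, advance by
arclength $r_k/2$, where $r_k=r(x_k)$. Shorten a step only in order to land on the
turning point or on the final point.

Along the step from $x_k$ we have $r\le\frac32r_k$. Hence
\[
 B(x_{k+1},r_{k+1})\subset B(x_k,2r_k),
\]
and each full step has weighted length at least $r_*/3$. Thus
$N\le C(1+\len_\cP(\gamma))$.

\emph{Step 2. The induction.} A \emph{comparison pair} $(\cQ,v)$ is either
$(\cP',u')$ or a \emph{mirror pair} $(\sigma\cP,u^\sigma)$ with $\sigma\in\Sigma$.
By Proposition~\ref{prop:bound} and \eqref{eq:mirrorbound}, all comparison pairs
satisfy $\|v\|_{B_{R_2+1}\setminus\cQ}\le C$. We construct comparison pairs
$(\cQ_k,v_k)$ such that $\cQ_k$ misses $B(x_k,r_k)$ and the numbers
$\eta_k=\|u-v_k\|_{B(x_k,r_k)}$ satisfy
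\begin{equation}\label{eq:rec}
 \eta_0\le C\eps^{1/2},\qquad\eta_{k+1}\le C\eta_k^\theta .
\end{equation}
Start with $(\cP',u')$. The bound on $\eta_0$ follows from \eqref{eq:rellich} for
$w=u-u'$ and Proposition~\ref{prop:bound}. Given $(\cQ_k,v_k)$, there are two
cases.
\begin{itemize}
\item If $\cQ_k$ misses $B(x_k,3r_k)$, keep the same pair. Apply \eqref{eq:three}
to $u-v_k$ with radii $r_k$, $2r_k$, $3r_k$.
\item Otherwise apply Lemma~\ref{lem:qswitch} and pass to the mirror pair
$(\tau\cP,u^\tau)$. Here $\tau\in\Sigma$, and $\tau\cP$ misses $B(x_k,2r_k)$
because $\tau B(x_k,2r_k)\subset G$.
\end{itemize}
The $\eta_k$ are uniformly bounded, so the smaller of the two exponents serves in
both cases. This proves \eqref{eq:rec}.

\emph{Step 3. The conclusion.} The turning point belongs to $\cP'$, so the pair
used there is a mirror pair. All later pairs are mirror pairs as well.
Lemma~\ref{lem:lower} therefore applies at $x_N=x_0$, where $r_N=r_*$. With
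\eqref{eq:rec} it gives
\[
 c\le\eta_N\le C^{1/(1-\theta)}\eps^{\theta^N/2}.
\]
Hence $\log(1/\eps)\le C\theta^{-N}$, and Step~1 completes the proof.
\end{proof}

\subsection{A curve of logarithmic length}

\begin{lemma}\label{lem:curve}
Suppose that $d>0$. After possibly exchanging $\cP$ and $\cP'$, there is a curve
$\gamma\subset G\cap\overline B_{R_2}$ from $\partial B_{R_2}$ to $\cP'$ with
$\len_\cP(\gamma)\le C\log(4R/d)$.
\end{lemma}

\begin{proof}
Note that $d\le2R$. We may assume that $\rho(x,\cP)=d$ for some
$x\in\partial\cP'$. Starting at $x$, follow the axis of the exterior cone of
$\cP'$ for length $\min\{1,r_{\rm cone}/2\}$. After length $t$, the distance to
$\cP'$ is at least $t\sin\theta_{\rm cone}$. By (A3) and Lemma~\ref{lem:prop}(a),
we can continue to $\partial B_{R_2}$ along a polygonal curve of bounded length
that stays at distance at least $c$ from $\cP'$. This gives a unit-speed curve
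$\gamma:[0,T]\to\overline B_{R_2}$ with $\gamma(0)=x$,
$\gamma(T)\in\partial B_{R_2}$, $T\le C$, and
\[
 \rho(\gamma(t),\cP')\ge2at\qquad(0\le t\le T).
\]
Here $a\in(0,1]$ is a constant, which we take so small that $aT\le1$. We also have
$\rho(\gamma(t),\cP)\ge d-t$.

Suppose first that $\rho(\gamma(t),\cP)\ge at$ for all $t$. Then
$\min\{1,\rho(\gamma(t),\cP)\}\ge c(d+t)$, and $\gamma$ is the required curve.

Otherwise $\rho(\gamma(t_*),\cP)<at_*$ for some $t_*$, and necessarily $t_*>d/2$.
Follow $\gamma$ from $\gamma(T)$ back to $\gamma(t_*)$, and then take a shortest
segment to $\cP$. The segment has length less than $at_*$ and stays at distance at
least $at_*$ from $\cP'$. The new curve therefore lies in
$G'\cap\overline B_{R_2}$, and its $\len_{\cP'}$ is at most
\[
 1+\int_{d/2}^T\frac{dt}{at}\le C\log(4R/d).
\]
This is the assertion with the defects exchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

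If $d>0$, Proposition~\ref{prop:trip} and Lemma~\ref{lem:curve} give
$\log(1/\eps)\le C(4R/d)^C$. This is the first estimate, which is trivial when
$d=0$.

For the second estimate, let $x\in\cP'$ with $t=\rho(x,\cP)>0$, so that $t\le2R$.
For $0<s<\delta(t)$, condition (A3) joins $x$ to a point outside $\overline B_R$ by
a curve at distance at least $s$ from $\cP$. This curve meets $\partial\cP'$, so
$d\ge s$. Hence $\delta(t)\le d$ and $t\le\delta^{-1}(d)$. The same holds with the
defects exchanged, so $d_{\mathcal H}\le\delta^{-1}(d)$. \qed

\end{document}
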